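\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{On reducing the Gap Conjecture to just-infinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grigorchuk stated a reduction of the Gap Conjecture to just-infinite groups. His argument omits the
just-infinite groups that are virtually abelian but not solvable, and we do not recover his statement in full.
We give a short proof of the reduction outside one explicit class of groups; this covers every case that the
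original argument reaches. We also prove the unstarred reduction for all groups, with a small absolute
constant in place of the parameter $1/6$. In particular, the Weak Gap Conjecture reduces to just-infinite
groups.
\end{abstract}
\maketitle

\section{Introduction}

By Gromov's theorem \cite{Gromov}, a finitely generated group has polynomial growth exactly when it is
virtually nilpotent. Groups whose growth is neither polynomial nor exponential were discovered by Grigorchuk
\cite{G84}, and his Gap Conjecture predicts that none of them grows more slowly than $e^{\sqrt n}$. This is
known for residually nilpotent groups \cite{G89,LM}. For residually solvable groups Wilson \cite{Wilson}
proved it with exponent $1/6$ in place of $1/2$, and Eberhard and Maini \cite{EMaini} with any exponent below
$1/4$.

The main theorem of \cite{G12} asserts that the conjecture with exponent $1/6$ reduces to just-infinite
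groups, and that the conjecture with exponent $1/2$ reduces to just-infinite and residually polycyclic groups.
It asserts the same for their $*$-versions. As we explain in Section~\ref{conj}, its proof misses a case.
Bartholdi, Tointon and Yadin \cite{BTY} recently completed the reduction for groups whose growth function
satisfies
\begin{equation}\label{small}
\limsup_{n\to\infty}\frac{(\log\log\gamma(n))^5\,\log\log n}{\log n}\le\varepsilon
\end{equation}
for a certain constant $\varepsilon$. No function $e^{n^\beta}$ with $\beta>0$ satisfies this condition.
Grigorchuk has also returned to the subject in \cite{G26}; we have not had access to the full text of that
paper.

This note falls short of the full theorem of \cite{G12}. What it proves is the following.
Theorem~\ref{mostgroups} reduces the conjecture to just-infinite and residually polycyclic groups, for every
exponent and in both versions, apart from a class of groups that we call exceptional. The proof consists of
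choosing a quotient of maximal Hirsch length, and uses no structure theory of just-infinite, branch or
elementary amenable groups. Theorem~\ref{main} reduces the conjecture to just-infinite groups alone, with no
exceptions, for all exponents up to an absolute constant $\beta_0>0$. For exceptional groups, the exponents
$1/6$ and $1/2$ and the $*$-versions remain unproved.

Sections~\ref{prelim} and~\ref{conj} are introductory. Sections~\ref{finite} and~\ref{growth} show that slow
growth bounds the Hirsch length of virtually polycyclic quotients. They use the classification of finite
simple groups but, unlike \cite{BTY}, no deep bounds on diameters of finite groups. The two reductions are in
Section~\ref{reduction}, and the proof of the first can be read directly after Section~\ref{conj}.

\section{Acknowledgment}

The closest earlier work is \cite{BTY}. Lemma~\ref{maximal} is a compressed form of the induction in
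Sections~4 and~5 of that paper, and is in the spirit of \cite{BM}. Theorem~\ref{bounded} strengthens
\cite[Theorem~3.6]{BTY}. The use of harmonic cocycles and their second moments comes from the work around
Kleiner's proof of Gromov's theorem; see \cite{LP,Ozawa,EManners}. The case division in
Theorem~\ref{orbits} follows the pattern of \cite{Asch}, the restriction to a unipotent radical comes from
\cite{LS}, and a related principle underlies the character levels of \cite{GLT}. The count at the end of
Lemma~\ref{nilpotent} is that of \cite{G89}.

\section{Preliminary facts}\label{prelim}

For a group $G$ with a finite symmetric generating set $S$, let $\gamma_G(n)$ be the number of elements of
length at most $n$. We write $f\preceq g$ if $f(n)\le g(Kn)$ for some $K$ and all $n\geq1$, and $f\prec g$ if
moreover $g\not\preceq f$. A \emph{section} of $G$ is a quotient of a subgroup. Every finitely generated
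section $J$ satisfies $\gamma_J\preceq\gamma_G$.

A group is \emph{just-infinite} if it is infinite and all its proper quotients are finite. By Zorn's lemma
every infinite finitely generated group has a just-infinite quotient.

The class of virtually polycyclic groups contains the finitely generated virtually nilpotent groups. It is
closed under extensions, and the Hirsch length is additive in extensions. Let $h(G)$ be the supremum of the
Hirsch lengths of the virtually polycyclic quotients of $G$, and let $b_1(G)=\dim (G^{ab}\otimes\mathbb Q)$.

Besides Gromov's theorem we use the following results.
\begin{itemize}
\item (Milnor \cite{Milnor}, Rosset \cite{Rosset}.) If $G$ is finitely generated of subexponential growth and
$G/N$ is virtually solvable, then $N$ is finitely generated.
\item (Wolf \cite{Wolf}.) A virtually polycyclic group of subexponential growth is virtually nilpotent.
\item (Baer; see \cite[14.5.1]{Rob}.) If the $c$-th term of the upper central series of $G$ has finite index,
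then the term $\Gamma_{c+1}G$ of the lower central series is finite.
\item (Quillen \cite{Quillen}.) If $I$ is the augmentation ideal of $\mathbb QG$, then $\bigoplus I^i/I^{i+1}$
is the enveloping algebra of the graded Lie algebra $\bigoplus(\Gamma_iG/\Gamma_{i+1}G)\otimes\mathbb Q$.
\item (Landazuri and Seitz \cite{LS}.) There is an absolute constant $\delta>0$ such that every nontrivial
complex projective representation of a finite simple group of Lie type of rank $r$ over $\mathbb F_q$ has
dimension at least $q^{\delta r}$.
\end{itemize}
For the list of finite simple groups and their orders, automorphisms, multipliers and parabolic subgroups we
refer to \cite{KL}.

\section{Gap Conjecture and the proposed reduction}\label{conj}

For $0<\beta<1$ consider two statements about a finitely generated group $G$.
\begin{itemize}
\item $G(\beta)$: if $\gamma_G\prec e^{n^\beta}$, then $G$ is virtually nilpotent.
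\item $G^*(\beta)$: if $\gamma_G\not\succeq e^{n^\beta}$, then $G$ is virtually nilpotent.
\end{itemize}
Each of the two growth hypotheses implies subexponential growth and passes to finitely generated sections. The
Gap Conjecture says that $G(1/2)$ holds for all groups. The Weak Gap Conjecture says that there is a $\beta$
for which $G(\beta)$ holds for all groups. The main theorem of \cite{G12} (Theorem~8.5 there) makes the
following assertions, and the same two with stars.
\begin{enumerate}
\item[(i)] $G(1/6)$ for just-infinite groups implies $G(1/6)$ for all groups.
\item[(ii)] $G(1/2)$ for just-infinite and residually polycyclic groups implies $G(1/2)$ for all groups.
\end{enumerate}

The argument of \cite{G12} builds a descending series with abelian factors, and so produces a residually
polycyclic quotient. It relies on the claim that a virtually nilpotent just-infinite group is infinite cyclic
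or infinite dihedral. This claim is false. Let
\[
J=\Lambda\rtimes A_5,\qquad \Lambda=\{x\in\mathbb Z^5: x_1+\dots+x_5=0\}.
\]
Since $\Lambda$ is its own centralizer, every nontrivial normal subgroup of $J$ meets it nontrivially. Since
$\Lambda\otimes\mathbb Q$ is irreducible, $J$ is just-infinite. The vectors $e_i-e_j$ generate $\Lambda$ and
form one orbit, and one of them is the sum of two others, so $J$ is perfect. Thus $J$ is virtually abelian but
has no nontrivial polycyclic quotient.

This example does not contradict (i) or (ii). It shows that non-solvable finite factors may occur in the
series. If infinitely many of them occur, the argument gives no residually polycyclic quotient to which the
hypothesis can usefully be applied. We give this situation a name. A finitely generated group $G$ of
subexponential growth is \emph{exceptional} if $h(G)=\infty$, while for each subgroup $H$ of finite index the
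polycyclic quotients of $H$ have bounded Hirsch length.

A group in which the series of \cite{G12} exists is not exceptional. Neither is a group whose finite quotients
are all solvable, nor, by Lemma~\ref{nilpotent}, a group on whose subgroups of finite index $b_1$ is bounded.
The other reduction in \cite{G12}, to simple and residually finite groups, is not in question, as it also
follows from \cite{BM}.

\section{Small orbits of finite linear groups}\label{finite}

Let a finite group $F$ act projectively on a nonzero finite-dimensional complex space $U$. The image of $F$ in
$\PGL(U)$ has finite preimage in $\mathrm{SL}(U)$, so complete reducibility and Clifford's theorem apply. A
subgroup preserving a subspace $U_0$ acts linearly on $\End U_0$ by conjugation. Put
\[
w(F,U)=\min\,[F:H]\,|\Omega|,
\]
where $H\le F$, $U_0\le U$ is a nonzero $H$-invariant subspace, and $\Omega$ is an $H$-invariant spanning set
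of $\End U_0$. This number depends only on the image of $F$ in $\PGL(U)$. It is at most the size of the orbit
of any line, and it obeys three rules.
\begin{enumerate}
\item[(a)] If $P\le F$ preserves $0\ne U'\le U$, then $w(F,U)\le[F:P]\,w(P,U')$.
\item[(b)] For two projective actions of $F$ we have $w(F,U_1\otimes U_2)\le w(F,U_1)\,w(F,U_2)$.
\item[(c)] If $F\le F_1\wr S_t$ acts on $U_1^{\otimes t}$, then $w(F,U_1^{\otimes t})\le w(F_1,U_1)^t$.
\end{enumerate}
Rule (a) is immediate. For (b) and (c) take tensor products of the subspaces and of the spanning sets, with
the subgroups $H_1\cap H_2$ and $F\cap(H_1\wr S_t)$ respectively.

Suppose that $F\le\PGL(U)$ is irreducible and primitive, and that $1\neq N\lhd F$. By Clifford's theorem
\begin{equation}\label{clifford}
U=U_1\otimes U_2,\qquad \dim U_1>1,
\end{equation}
where the lifts of the elements of $N$ span $\End U_1\otimes1$. The group $F$ normalizes this algebra and its
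commutant, so it acts projectively on both factors.

\begin{lem}\label{step}
Let $F\le\PGL(U)$ be finite and irreducible. Suppose that $F$ is imprimitive or has a nontrivial solvable
normal subgroup. Then there are an integer $a>1$ and a finite group $F'$ acting projectively on a space $U'$
of dimension $(\dim U)/a$ such that $w(F,U)\le a^3w(F',U')$. Moreover, $F$ has a nontrivial linear
representation of dimension at most $a^2$.
\end{lem}

\begin{proof}
If $F$ permutes $a>1$ blocks, apply (a) to one block and its stabilizer. The permutation representation on the
blocks is nontrivial.

Otherwise take an elementary abelian normal $p$-subgroup $N\ne1$, and let $a=\dim U_1$ in \eqref{clifford}. A
lift $x\in\End U_1$ of a nontrivial element of $N$ is not central. Hence some other lift conjugates it to
$\zeta x$ with $\zeta\ne1$, and $x$ has trace zero. Lifts of distinct elements of $N$ are therefore linearly
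independent. So $|N|=a^2$, and $p\le a$. The lifts satisfying $x^p=1$ form an $F$-invariant spanning set of
$\End U_1$ of size $pa^2\le a^3$. Now apply (b), with $F'=F$ and $U'=U_2$. The representation $\End U_1$ is
nontrivial.
\end{proof}

\begin{lem}\label{alternating}
There is an absolute constant $K$ such that every irreducible complex representation of $A_n$, of dimension
$k$, contains a line whose orbit has size at most $Kk^2$.
\end{lem}

\begin{proof}
It suffices to prove this for $S_n$. Indeed, the given representation is an $A_n$-quotient of an irreducible
representation of $S_n$ of dimension at most $2k$, and any $S_n$-orbit of lines has a member with nonzero
image.

We use induction on $n$, taking $K=n_0!$ to cover $n\le n_0$. Let $\lambda$ be a partition of $n>n_0$, with
column lengths $\lambda_j'$, and let $f^\lambda$ be the dimension of the corresponding module $S^\lambda$.
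After twisting by the sign we may assume that the first row has length $a\ge\lambda_1'$. Let $\mu$ be obtained
by deleting this row. By Pieri's rule the restriction of $S^\lambda$ to $S_a\times S_{n-a}$ contains
$1\otimes S^\mu$. So some line has an orbit of size at most $K\binom na(f^\mu)^2$. The hook formula gives
\[
f^\lambda=\binom na\frac{f^\mu}{\Theta},\qquad
\Theta=\prod_{j=1}^a\Bigl(1+\frac{\lambda_j'-1}{a-j+1}\Bigr),
\]
and it remains to check that $\Theta^2\le\binom na$.

If $a\le n/16$, then $\Theta\le\binom{2a}a\le4^a$ and $\binom na\ge16^a$. If $a>n/16$, then
$\binom na\ge(16/15)^{n-a}$, while Chebyshev's inequality for oppositely ordered sequences gives
\[
\log\Theta\le\sum_{j=1}^a\frac{\lambda_j'-1}{a-j+1}\le(n-a)\,\frac{1+\log a}{a}.
\]
This is enough when $n_0$ is large.
\end{proof}

\begin{thm}\label{orbits}
There is an absolute constant $C$ such that $w(F,U)\le(\dim U)^C$ for all $F$ and $U$.
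\end{thm}

\begin{proof}
Take $C\geq3$ large and use induction on $k=\dim U$, the case $k=1$ being trivial. By (a) and
Lemma~\ref{step} we may assume that $F\le\PGL(U)$ is irreducible and primitive, and has a minimal normal
subgroup $N=T^t$ with $T$ nonabelian simple. By \eqref{clifford} and (b) we may assume that $N$ is
irreducible.

The quasisimple lifts of the $t$ factors of $N$ commute. Hence $U$ is a tensor product of $t$ spaces whose
endomorphism algebras are permuted transitively by $F$. Identifying these spaces by means of coset
representatives embeds $F$ in $F_1\wr S_t$, where $F_1$ is the group induced on the first factor by its
stabilizer. If $t>1$, rule (c) finishes the proof. So let $t=1$. Since $T$ is perfect and irreducible, its
centralizer in $\PGL(U)$ is trivial, and $T\le F\le\Aut T$. There are three cases.

\smallskip
1) \emph{$T$ is a classical group over $\mathbb F_q$ whose natural module has sufficiently large dimension
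$n$.} Consider the stabilizer of a point of that module, chosen singular if there is a form. Its Levi factor
contains a quasisimple classical group $L$ over $\mathbb F_q$ of dimension $n-1$ or $n-2$. This group has rank
at least $n/3$, and the order formulas give $[F:L]\le q^{5n}$.

The group $L$ normalizes the unipotent radical and does not centralize it. Let $Q$ be a minimal subgroup of
the radical with these two properties. As $L$ is perfect, the three subgroups lemma shows that $L$ does not
centralize $[Q,L]$. Hence $[Q,L]=Q$, and $P=QL$ is the normal closure of $L$ in $P$. Every nontrivial linear
representation of $P$ is thus nontrivial on $L$, and has dimension at least $q^{\delta n/3}$.

Since $Q$ is not central in $P$, there is an irreducible $P$-subspace $U'\le U$ on which $Q$ does not act by
scalars. Lemma~\ref{step} applies to the image of $P$ in $\PGL(U')$, and the integer $a$ it provides satisfies
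$a^2\ge q^{\delta n/3}$. By (a) and the induction hypothesis,
\[
w(F,U)\le q^{5n}a^3(k/a)^C\le a^{3+30/\delta}(k/a)^C\le k^C,
\]
provided that $C\ge3+30/\delta$.

\smallskip
2) \emph{$T=A_n$ with $n\ge8$.} Here $[F:T]\le2$. If the action of $T$ lifts to a linear one, then
$w(F,U)\le2Kk^2$ by Lemma~\ref{alternating}. Otherwise $U$ is a faithful module for the double cover of $A_n$,
which is its preimage in $\mathrm{Spin}(n)$. Klein four-groups with disjoint supports lift to commuting
quaternion groups, so $k\ge2^{\lfloor n/4\rfloor}$.

Let $\Delta$ be an irreducible module of the complex Clifford algebra on $e_1,\dots,e_n$. It has dimension at
most $2^{n/2}$. The products $\pm e_{i_1}\cdots e_{i_j}$ give a $T$-invariant spanning set of $\End\Delta$ of
size at most $2^{n+1}$. The central involution acts as $-1$ on both $\Delta$ and $U$, so $\Hom(\Delta,U)$ is a
linear representation of $T$. By Lemma~\ref{alternating} it contains a line $\mathbb C\varphi$ whose
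stabilizer $H\le T$ has index at most $K2^nk^2$.

The subspace $U_0=\varphi(\Delta)$ is $H$-invariant and projectively isomorphic to an $H$-summand of $\Delta$.
Thus $\End U_0$ is an $H$-quotient of $\End\Delta$, and
\[
w(F,U)\le2\cdot K2^nk^2\cdot2^{n+1}\le 2^{10}Kk^{10}\le k^C.
\]

\smallskip
3) \emph{$T$ is of Lie type of bounded rank, or belongs to a finite list.} In the first case $|\Aut T|$ is at
most a bounded power of the field size $q$, and $k\ge q^\delta$. In the second case $|\Aut T|$ is bounded and
$k\ge2$. In both, $w(F,U)\le|F|\le k^C$.
\end{proof}

\begin{cor}\label{gap}
There is an absolute constant $C_1$ with the following property. Let a finite group $F=\langle S\rangle$ act
linearly on $\mathbb Q^D$, $D\ge2$. Let $U$ be a nontrivial irreducible constituent of $\mathbb C^D$, with an
invariant Hermitian norm. Then every unit vector $u\in U$ satisfies
\[
\varepsilon:=\max_{s\in S}\|su-u\|\ge D^{-C_1}.
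\]
\end{cor}

\begin{proof}
Suppose that a unitary representation $E$ of $F$ has an invariant spanning set of size at most $M$. Then
\begin{equation}\label{path}
\operatorname{dist}(v,E^F)\le M^{3/2}\max_{s\in S}\|sv-v\|\qquad(v\in E).
\end{equation}
Indeed, $E$ is a quotient of the permutation representation on that set, so it embeds in this representation
isometrically. Two points of an orbit are joined by a path of at most $M$ steps. Hence on each orbit the
function $v$ differs from its mean by at most $M\max_s\|sv-v\|$, which gives \eqref{path}.

Choose $H$, $U_0$ and $\Omega$ by Theorem~\ref{orbits}, so that $m=[F:H]$ satisfies $m|\Omega|\le D^C$.
Compressing $\Omega$ to an irreducible summand, we may assume that $H$ is irreducible on $U_0$.

If $\dim U_0=1$, then $H$ acts on $U_0$ through a cyclic group of some order $e$. A primitive $e$-th root of
unity is then an eigenvalue of a rational $D\times D$ matrix. Its degree is at least $\sqrt{e/2}$, so
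$e\le2D^2$. The orbit of a nonzero vector of $U_0$ spans $U$ and has size at most $me$. Thus \eqref{path}
gives $1\le(me)^{3/2}\varepsilon$.

If $\dim U_0\ge2$, use Frobenius reciprocity to embed $U$ isometrically in the induced representation
$\bigoplus_{x\in F/H}U_x$. The space $E=\bigoplus_x\End U_x$, with the Hilbert--Schmidt norm, has an invariant
spanning set of size at most $m|\Omega|$. Let $v=(u_xu_x^*)_x$ be the block diagonal part of $uu^*$. Each
generator moves $v$ by at most $2\varepsilon$. By Schur's lemma the elements of $E^F$ have scalar blocks, so
\[
\operatorname{dist}(v,E^F)^2\ge\frac12\sum_x\|u_x\|^4\ge\frac1{2m}.
\]
Thus \eqref{path} gives $(2m)^{-1/2}\le2(m|\Omega|)^{3/2}\varepsilon$. In both cases the claim follows.
\end{proof}

\section{Growth and virtually nilpotent quotients}\label{growth}

The point of the next estimate is that it does not involve the index of the subgroup.

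\begin{prop}\label{betti}
There is an absolute integer $A\ge2$ with the following property. If $G$ has a finite symmetric generating set
$S$ and a normal subgroup $H$ of finite index with $b_1(H)=d\ge2$, then
\[
\gamma_G\bigl((d|S|)^A\bigr)\ge2^d.
\]
\end{prop}

\begin{proof}
We make $G$ act isometrically on $\mathbb R^d$ and cover a ball by images of a ball of half its radius.

The finite group $F=G/H$ acts on $V=H^{ab}\otimes\mathbb R$ by a representation $\pi$ defined over
$\mathbb Q$. Since $H^2(F,V)=0$, the action of $H$ on $V$ by translations extends to an affine action
$gx=\pi(g)x+b(g)$ of $G$. Take any $F$-invariant Euclidean norm, and move the origin to a minimum point of
$\sum_{s\in S}|sx-x|^2$. The gradient of this function is $4\sum_s(x-sx)$, so now
\begin{equation}\label{harmonic}
\sum_{s\in S}b(s)=0.
\end{equation}
Each $b(g)$ is a sum of vectors $\pi(f)b(s)$, and $b(H)$ spans $V$. Hence the $F$-invariant quadratic form
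$\xi\mapsto\E_{f\in F}\E_{s\in S}\,\xi(\pi(f)b(s))^2$ on $V^*$ is positive definite. From now on give $V$ the
dual norm. Then $G$ acts by isometries, and the matrix $B=\E_s\,b(s)b(s)^{\mathsf T}$ satisfies
$\E_f\,\pi(f)B\pi(f)^{-1}=I$. In particular $B$ has trace $d$, so $|b(s)|^2\le d|S|$. Also, $B-I$ is
orthogonal to the $F$-invariant matrices and has Hilbert--Schmidt norm at most $d$.

Let $\Phi$ be the self-adjoint contraction $Z\mapsto\E_s\,\pi(s)Z\pi(s)^{-1}$ of $\End V$. A unit eigenvector
$u$ with eigenvalue $t$ satisfies $\E_s\|su-u\|^2=2(1-t)$. Apply Corollary~\ref{gap}, with $D=d^2$, to each
nontrivial irreducible constituent of $\End V\otimes\mathbb C$. It shows that, on the orthogonal complement of
the invariant matrices, the eigenvalues of $\Phi$ lie in $[-1,1-\eta]$, where $\eta=d^{-4C_1}/(2|S|)$.

Put $n=\lceil2d/\eta\rceil+1$, and let $X=s_1\cdots s_n$ be a product of independent uniform elements of $S$.
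We have $b(X)=\sum_i\pi(s_1\cdots s_{i-1})b(s_i)$. By \eqref{harmonic} this vector has mean zero and
covariance
\[
\sum_{i=0}^{n-1}\Phi^iB=nI+\sum_{i=0}^{n-1}\Phi^i(B-I)\ \ge\ (n-2d/\eta)I\ \ge\ I .
\]
Let $R=n\sqrt{d|S|}$, so that $|b(X)|\le R$. For a unit vector $\xi$ let $Y=\langle\xi,b(X)\rangle$, and let
$M$ be the largest value of $Y$. Then
\[
0\le\E\,(M-Y)(Y+R)=MR-\E\,Y^2\le MR-1 .
\]
Therefore for every $y\in V$ there is an element $g$ of length at most $n$ with
$\langle y,b(g)\rangle\ge|y|/R$. If $|y|\ge R^3$, this gives
\[
|g^{-1}y|^2=|y-b(g)|^2\le|y|^2-2|y|/R+R^2\le|y|^2-R^2 .
\]
At most $3R^4$ such steps carry any point of the ball of radius $2R^3$ about the origin into the concentric
ball of radius $R^3$. So the larger ball is covered by $\gamma_G(3R^4n)$ isometric copies of the smaller one.
Comparing volumes gives $\gamma_G(3R^4n)\ge2^d$. Finally, $3R^4n=3n^5d^2|S|^2$ is at most a fixed power of
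$d|S|$.
\end{proof}

\begin{lem}\label{nilpotent}
Let $G$ be finitely generated of subexponential growth, with $h(G)=\infty$. Suppose that $b_1$ is bounded on
the subgroups of finite index in $G$. Then one of these subgroups has nilpotent quotients of unbounded Hirsch
length, and $\gamma_G\succeq e^{\sqrt n}$.
\end{lem}

\begin{proof}
Choose $H$ of finite index with $b_1(H)$ maximal, and let $\bar H$ be its image in a virtually polycyclic
quotient of $G$. By Wolf's theorem $\bar H$ has a torsion-free nilpotent normal subgroup $N$ of finite index.
Let $H_1$ be the preimage of $N$ in $H$.

By transfer, $H^{ab}\otimes\mathbb Q$ is the space of coinvariants of $H$ in $H_1^{ab}\otimes\mathbb Q$.
Maximality of $b_1(H)$ therefore forces $H$ to act trivially on $H_1^{ab}\otimes\mathbb Q$. It then acts
trivially on $N^{ab}\otimes\mathbb Q$, and so on every $(\Gamma_iN/\Gamma_{i+1}N)\otimes\mathbb Q$. The
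isolators of the subgroups $\Gamma_iN$ form a series from $N$ to $1$ whose factors embed in these spaces. Thus
$N$ lies in a finite term of the upper central series of $\bar H$. By Baer's theorem $\bar H$ has a nilpotent
quotient with finite kernel, hence of the same Hirsch length. This proves the first assertion.

It follows that the Lie algebra $\bigoplus(\Gamma_iH/\Gamma_{i+1}H)\otimes\mathbb Q$ is infinite-dimensional.
Being finitely generated in degree one, it has a nonzero element $x_i$ in each degree $i$. The $2^j$ ordered
products of subsets of $\{x_1,\dots,x_j\}$ have degree at most $j^2$, and they are independent in the
enveloping algebra by the Poincar\'e--Birkhoff--Witt theorem. Quillen's theorem gives
$\dim\mathbb QH/I^{j^2+1}\ge2^j$. This quotient is spanned by products of at most $j^2$ factors $s-1$ with $s$
a generator of $H$, and hence by the ball of radius $j^2$. So $\gamma_H(j^2)\ge2^j$ for all $j$.
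\end{proof}

\begin{thm}\label{bounded}
There is an absolute constant $\beta_0>0$ such that $h(G)<\infty$ for every finitely generated group $G$ with
$\gamma_G\preceq e^{n^{\beta_0}}$.
\end{thm}

\begin{proof}
Take $\beta_0=1/(A+1)<1/2$. Proposition~\ref{betti} gives $d=O(d^{A/(A+1)})$, so $b_1$ is bounded on the
normal subgroups of finite index. Passing to the normal core does not decrease $b_1$, so it is bounded on all
subgroups of finite index. Now Lemma~\ref{nilpotent} excludes $h(G)=\infty$.
\end{proof}

Question~4.4 of \cite{BTY} asks whether $h(G)=\infty$ forces $\gamma_G\succeq e^{n^\alpha}$ for some
$\alpha>0$. Theorem~\ref{bounded} gives such a bound along an infinite sequence of radii. That sequence may be
very sparse, which is why the method does not reach the $*$-versions.

\section{Reduction to just-infinite groups}\label{reduction}

The following lemma replaces the descending series of \cite{G12}.

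\begin{lem}\label{maximal}
Let $G$ be finitely generated of subexponential growth, with $h(G)<\infty$. If every finitely generated
just-infinite section of $G$ is virtually nilpotent, then so is $G$.
\end{lem}

\begin{proof}
Choose a virtually polycyclic quotient $G/N$ of Hirsch length $h(G)$. By the theorem of Milnor and Rosset, $N$
is finitely generated. If $N$ is finite, Wolf's theorem finishes the proof.

Otherwise $N$ has a just-infinite quotient $N/M$. By hypothesis this quotient has a nilpotent subgroup of some
finite index $m$ and class $c$. Let $N_1$ be the intersection of the finitely many subgroups of index $m$ in
$N$, and let $L=\Gamma_{c+1}N_1$. Then $L$ is characteristic in $N$, hence normal in $G$. The group $N/L$ is
virtually nilpotent, and it is infinite because $L\le M$. So $G/L$ is virtually polycyclic of Hirsch length
greater than $h(G)$, a contradiction.
\end{proof}

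\begin{thm}\label{mostgroups}
Let $0<\beta<1$. If $G(\beta)$ holds for just-infinite groups and for residually polycyclic groups, then it
holds for every group that is not exceptional. The same is true of $G^*(\beta)$.
\end{thm}

\begin{proof}
Let $G$ satisfy the relevant growth hypothesis, and let $H$ have finite index in $G$. The largest residually
polycyclic quotient of $H$ is virtually nilpotent by assumption. Its Hirsch length bounds that of every
polycyclic quotient of $H$. If $G$ is not exceptional, then $h(G)<\infty$, and Lemma~\ref{maximal} applies.
\end{proof}

For $\beta=1/2$ this is assertion (ii) of Section~\ref{conj}, in both versions, for non-exceptional groups.
For $\beta=1/6$, Wilson's theorem that residually solvable groups satisfy $G(1/6)$ \cite{Wilson} removes the
second hypothesis and gives (i) for these groups. The $*$-version of (i) requires in the same place the
$*$-version of Wilson's theorem. That is asserted in \cite[Theorem~6.7]{G12}, and we have not verified it.

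A positive answer to the following question would remove the restriction from Theorem~\ref{mostgroups} for all
$\beta\le1/2$.

\begin{prob}
Does every exceptional group satisfy $\gamma_G\succeq e^{\sqrt n}$?
\end{prob}

For small exponents no restriction is needed, and no hypothesis on residually polycyclic groups.

\begin{thm}\label{main}
Let $0<\beta\le\beta_0$. If $G(\beta)$ holds for just-infinite groups, then it holds for all finitely
generated groups. In particular, the Weak Gap Conjecture holds if and only if it holds for just-infinite
groups.
\end{thm}

\begin{proof}
Let $\gamma_G\prec e^{n^\beta}$. Then $h(G)<\infty$ by Theorem~\ref{bounded}, and the finitely generated
just-infinite sections of $G$ are virtually nilpotent by hypothesis. By Lemma~\ref{maximal}, $G$ is virtually
nilpotent. The last assertion follows because $G(\beta)$ implies $G(\beta')$ for $\beta'\le\beta$.
\end{proof}

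\end{document}
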